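\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[The evolution equation for relative K\"ahler-Ricci flows]
{A short proof of the evolution equation for relative K\"ahler-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a metric on a relatively ample line bundle, evolving by the
K\"ahler-Ricci flow on each fiber of a holomorphic fibration. Berman
showed that its positivity on the total space is governed by a heat
equation whose source term involves the Kodaira-Spencer form. We show
that after a shear $z\mapsto z+s(a+Bz)$ of the fiber coordinates this
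equation follows from three one-line identities, with no curvature terms
and no cancellations. The argument covers the Calabi-Yau and the (anti-)
canonical settings at once, and it yields Schumacher's elliptic equation
and the Tian-Todorov formula. A streamlined proof of the convergence of
Donaldson's iteration towards the flow is also included.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\pi:\X\to S$ be a proper holomorphic submersion onto a domain
$S\subset\C$, with connected $n$-dimensional fibers $\X_s$, and let
$\mathcal L\to\X$ be a relatively ample line bundle. We write metrics on
$\mathcal L$ locally as $e^{-\phi}$ and call $\phi$ a \emph{weight}. Our
weights are smooth, and $dd^c\phi=\frac{i}{2\pi}\partial\dbar\phi$ is
assumed to restrict to a K\"ahler form $\omega$ on each fiber. Put
$\MA(\phi):=\omega^n/\int_{\X_s}\omega^n$; the denominator depends neither
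on $s$ nor on $\phi$. Given fiber-wise volume forms $\mu(\phi)$, the
\emph{relative K\"ahler-Ricci flow} of Berman \cite{be} is the equation
\begin{equation}\label{flow}
\dot\phi_t=\log\frac{\MA(\phi_t)}{\mu(\phi_t)}
\end{equation}
for a family of weights which is smooth on $\X\times[0,T]$. The dot
denotes $\partial/\partial t$.

Although \eqref{flow} contains no derivatives in $s$, it controls the
curvature of $\phi_t$ on all of $\X$. To express this, take local
\emph{product coordinates}, i.e.\ holomorphic coordinates $(s,z)$ with
$\pi=s$. With subscripts denoting derivatives, and summing over repeated
indices, set
\begin{equation}\label{defs}
\begin{gathered}
g_{i\bar j}:=\phi_{i\bar j},\qquad
\Delta:=g^{i\bar j}\partial_i\partial_{\bar j},\qquad
V^i:=g^{i\bar j}\phi_{s\bar j},\\
c(\phi):=\phi_{s\bar s}-|V|^2,\qquad
A_\phi:=-V^i_{\bar j}\,d\bar z_j\otimes\partial_i .
\end{gathered}
\end{equation}
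Point-wise norms are taken with respect to $g$. These are the
normalizations in which the computations of \cite{be} are carried out.
As recalled in section \ref{lift}, $c(\phi)$ and $A_\phi$ are globally
defined, $dd^c\phi$ is (semi-) positive exactly where $c(\phi)$ is, and
$A_\phi$ represents the Kodaira-Spencer class of $\partial/\partial s$.

\subsection{Outline of the main results}

Our purpose is to give a simple proof of the main result of \cite{be} on
positivity in families, the evolution equation for $c(\phi_t)$. It comes
in two versions. In both, $\Delta$ and $|\cdot|$ refer to the fiber metric
at time $t$.

\subsubsection*{The Calabi-Yau setting}

Here each $K_{\X_s}$ is trivial, and $\mu$ is the probability measure
proportional to $i^{n^2}\Omega\wedge\bar\Omega$, for a non-zero
holomorphic $n$-form $\Omega$ on $\X_s$. Let $A_{CY}$ be the harmonic
representative of the Kodaira-Spencer class for the Ricci flat metric in
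$c_1(\mathcal L|_{\X_s})$. Its $L^2$-norm $\|A_{CY}\|$ for that metric,
with total volume normalized to one, is the Weil-Petersson norm of
$\partial/\partial s$.

\begin{thm}[{\cite[\S3.1]{be}}]\label{cy}
Along the flow \eqref{flow} in the Calabi-Yau setting,
\[
\Big(\frac{\partial}{\partial t}-\Delta\Big)c(\phi_t)
=|A_{\phi_t}|^2-\|A_{CY}\|^2 .
\]
\end{thm}

\subsubsection*{The (anti-) canonical setting}

Here $\mathcal L=rK_{\X/S}$ with $r=\pm1$, so that $e^{r\phi}$ is a volume
form on each fiber. The choice $\mu(\phi)=e^{r\phi}$ is called
\emph{non-normalized} and the choice
$\mu(\phi)=e^{r\phi}/\int_{\X_s}e^{r\phi}$ \emph{normalized}.

\begin{thm}[{\cite[\S4.2]{be}}]\label{can}
Along the non-normalized flow on $rK_{\X/S}$,
\[
\Big(\frac{\partial}{\partial t}-\Delta+r\Big)c(\phi_t)=|A_{\phi_t}|^2 .
\]
In particular, $(r-\Delta)c(\phi)=|A_\phi|^2$ if $\phi$ solves the
K\"ahler-Einstein equation $\MA(\phi)=e^{r\phi}$ on each fiber.
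\end{thm}

The idea of the proof is that the vector field $V$ depends on the choice
of local product structure, while $c(\phi)$ and $A_\phi$ do not. On a
given fiber one may subtract from $V$ any local holomorphic vector field.
We subtract the holomorphic part of its $1$-jet at a point. What is left
of the $1$-jet is exactly $-A_\phi$, and the fiber metric becomes
stationary in $s$ at that point.

\subsubsection*{Quantization}

The other principal result of \cite{be}, logically independent of the
first, is that Donaldson's iteration \cite{do} approximates the flow. It
is stated and proved as Theorem \ref{quant} below. Here the gain is more
modest. We keep Berman's scheme of proof, but a single Lipschitz estimate
treats all settings, so that his separate comparison of a differential and
a difference equation for the normalizing constants is not needed. Also,
the appeal to the uniform asymptotic expansion of the Bergman kernel is
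replaced by a direct estimate of classical type.

\subsection{Further relations to previous results}

The theorems in this paper are not new; the contribution is the proof of
Proposition \ref{general}. The elliptic equation for $r=1$ is due to
Schumacher \cite{sc}. A twisted version, which is essentially the
stationary case of Proposition \ref{general}, is due to P\u aun \cite{pa};
see Wan-Wang \cite{ww} for another derivation and Braun-Choi-Schumacher
\cite{bcs} for Ricci flat fibers. The parabolic equation was rederived by
Choi-Yoo \cite{cy} for families of pseudoconvex domains, and it was
adapted to projective bundles by Naumann \cite{na}.

The proofs in \cite{be,pa,cy} expand
$\Delta(g^{i\bar j}\phi_{s\bar j}\phi_{i\bar s})$ by the Leibniz rule, in
coordinates normalized along one fiber. This produces a curvature term,
mixed fourth order terms and the term $|\partial_sg|^2$. These are then
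cancelled with the help of the $s\bar s$-, $s\bar j$- and
$i\bar j$-derivatives of the Monge-Amp\`ere equation. The covariant
computation in \cite{sc} uses the Ricci identity and the harmonicity of
$A_\phi$. In our coordinates each of the terms just listed is zero, and
only the $s\bar s$-derivative of the equation enters. The choice of
coordinates is modelled on the classical device of computing Chern
curvature in a holomorphic frame which is normal at a point; here it is
applied to the product structure. The horizontal lift goes back to Siu and
Schumacher (see \cite{sc}).

\subsection{Organization of the paper}

Section \ref{gen} proves the evolution equation for arbitrary volume
forms. Theorems \ref{cy} and \ref{can} are read off from it in sections
\ref{seccy} and \ref{seccan}, where conservation of positivity is also
deduced. Section \ref{secq} deals with quantization.

\section{The general setting}\label{gen}

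Everything in this section is local on $\X$. We write $H_u$ for the
complex Hessian of a real function $u$ in all $n+1$ variables, viewed as a
Hermitian form, and $H_u(\xi):=H_u(\xi,\xi)$.

\subsection{The horizontal lift}\label{lift}

Put $W:=\partial_s-V^i\partial_i$. The definition of $V$, i.e.
\begin{equation}\label{V}
\phi_{s\bar j}=g_{i\bar j}V^i,
\end{equation}
says that $W$ is the unique $(1,0)$-lift of $\partial/\partial s$ which is
$H_\phi$-orthogonal to the fibers. Hence $W$ is independent of the product
coordinates. Since $\partial_s=W+V$ is an orthogonal decomposition,
\[
c(\phi)=H_\phi(W).
\]
Thus $c(\phi)$ is also independent of the coordinates, and its sign
decides whether $H_\phi$ is (semi-) positive. Finally, $A_\phi$ is the
restriction of $\dbar W$ to the fiber. So it is globally defined and
$\dbar$-closed, and it represents the Kodaira-Spencer class by the
definition of that class.

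\subsection{Adapted coordinates}

\begin{lem}\label{shear}
Fix a weight $\phi$ and a point $p$ in a fiber $X$. Any product
coordinates centered at $p$ can be modified, without changing them on $X$,
so that for all $i,j,k$
\begin{equation}\label{adapted}
V^i=0,\qquad \partial_kV^i=0,\qquad \partial_sg_{k\bar j}=0
\qquad\text{at }p.
\end{equation}
\end{lem}

\begin{proof}
We have translated $s$ so that $X=\{s=0\}$. Let $a^i:=V^i(p)$ and
$B^i_k:=\partial_kV^i(p)$, and set
\[
z':=z+s(a+Bz).
\]
Then $(s,z')$ are product coordinates near $p$, and $z'=z$ on $X$. In any
product coordinates $V^i=-W(z_i)$. As $W(s)=1$, on $X$ we get
\[
V'=-W(z')=V-a-Bz .
\]
This gives the first two conditions in the new coordinates. They imply the
third, because $\partial_sg_{k\bar j}=\partial_k(g_{i\bar j}V^i)$ by
\eqref{V}.
\end{proof}

\subsection{The evolution equation}

Let $\mu_t$ be any smooth family of fiber-wise volume forms. Locally
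$\mu_t=e^{\eta_t}d\lambda(z)$, with $d\lambda$ the Lebesgue measure. A
change of product coordinates changes $\eta_t$ by the pluriharmonic
function $\log|\det(\partial z/\partial z')|^2$, so $H_{\eta_t}$ is
globally defined.

\begin{prop}\label{general}
If $\dot\phi_t=\log(\MA(\phi_t)/\mu_t)$, then
\[
\Big(\frac{\partial}{\partial t}-\Delta\Big)c(\phi_t)
=|A_{\phi_t}|^2-H_{\eta_t}(W).
\]
\end{prop}

\begin{proof}
Both sides are independent of the product coordinates. Fix $(p,t_0)$ and
use, for all $t$, the coordinates which Lemma \ref{shear} provides for
$\phi_{t_0}$ and $p$. At $(p,t_0)$ we then have
\begin{align}
\partial_t|V|^2&=0,\label{one}\\
\Delta|V|^2&=g^{k\bar l}g_{i\bar j}V^i_{\bar l}\,\overline{V^j_{\bar k}}
=|A_\phi|^2,\label{two}\\
(\log\det g)_{s\bar s}
&=\partial_{\bar s}\big(g^{k\bar j}\partial_sg_{k\bar j}\big)
=g^{k\bar j}\phi_{k\bar js\bar s}=\Delta\phi_{s\bar s}.\label{three}
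\end{align}
Indeed, \eqref{one} holds since $V=0$ there, \eqref{two} since moreover
$\partial_kV=0$, and \eqref{three} since $\partial_sg=0$. The flow reads
$\dot\phi=\log\det g-\eta+\mathrm{const}$, and
$\phi_{s\bar s}=c(\phi)+|V|^2$. Hence
\[
\partial_tc(\phi)\overset{\eqref{one}}{=}\dot\phi_{s\bar s}
\overset{\eqref{three}}{=}\Delta\phi_{s\bar s}-\eta_{s\bar s}
\overset{\eqref{two}}{=}\Delta c(\phi)+|A_\phi|^2-\eta_{s\bar s}.
\]
This is the assertion, as $W=\partial_s$ at $(p,t_0)$.
\end{proof}

\section{The Calabi-Yau setting}\label{seccy}

\subsection{The relative K\"ahler-Ricci flow}

Theorem \ref{cy} is local on $S$. Since $h^0(K_{\X_s})=1$ for all $s$,
Grauert's base change theorem gives, after shrinking $S$, a nowhere
vanishing holomorphic section $\Omega$ of $K_{\X/S}$. Then
\[
\mu=e^{\psi}\,i^{n^2}\Omega\wedge\bar\Omega,\qquad
\psi(s):=-\log\int_{\X_s}i^{n^2}\Omega\wedge\bar\Omega .
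\]
Locally $\Omega=f\,dz_1\wedge\dots\wedge dz_n$ with $f$ holomorphic and
zero-free, so $\eta-\psi$ is pluriharmonic. Proposition \ref{general}
becomes
\begin{equation}\label{cypsi}
\Big(\frac{\partial}{\partial t}-\Delta\Big)c(\phi_t)
=|A_{\phi_t}|^2-\psi_{s\bar s}.
\end{equation}

\subsection{Weil-Petersson geometry}

It remains to identify $\psi_{s\bar s}$. The answer is a formula of Tian
\cite{ti} and Todorov \cite{to}. As in \cite{be} we obtain it from the
stationary case of \eqref{cypsi}. The harmonicity statement needed for
this is due to Fujiki-Schumacher \cite{fs}, and we prove it with the same
coordinates.

\begin{prop}\label{wp}
$\psi_{s\bar s}=\|A_{CY}\|^2$.
\end{prop}

\begin{proof}
By Yau's theorem \cite{yau} the equation $\MA(\phi)=\mu$ has a solution on
each fiber, unique up to a constant, and its curvature form is the Ricci
flat metric. The linearization $\Delta$ is invertible modulo constants, so
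by the implicit function theorem the solutions can be chosen to depend
smoothly on $s$. The resulting weight $\phi$ is stationary under the flow.
Integrating \eqref{cypsi} over a fiber $X$ therefore gives
\[
\psi_{s\bar s}=\int_X|A_\phi|^2\,\MA(\phi),
\]
and we only have to check that $\dbar^*A_\phi=0$.

Given $p\in X$, apply Lemma \ref{shear} to product coordinates whose
restriction to $X$ is K\"ahler normal at $p$. On $X$ we have
$g_{i\bar j}=\delta_{ij}+O(|z|^2)$ and $V=O(|z|)$, so that
$\phi_{s\bar j}=V^j+O(|z|^3)$ by \eqref{V}. At $p$ the Christoffel symbols
of $X$ and $\partial_sg$ vanish, whence
\[
(\dbar^*A_\phi)^j=\sum_kV^j_{k\bar k}=\sum_k\phi_{s\bar jk\bar k}
=\partial_{\bar j}\big(g^{k\bar l}\partial_sg_{k\bar l}\big)
=(\log\det g)_{s\bar j}.
\]
This is zero, because $\MA(\phi)=\mu$ makes $\log\det g-\psi(s)$
pluriharmonic.
\end{proof}

Formula \eqref{cypsi} and Proposition \ref{wp} together prove Theorem
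\ref{cy}.

\section{The (anti-) canonical setting}\label{seccan}

\subsection{The relative K\"ahler-Ricci flow}

\begin{proof}[Proof of Theorem \ref{can}]
For $\mu_t=e^{r\phi_t}$ we have $H_{\eta_t}=rH_{\phi_t}$. So the term
$H_{\eta_t}(W)$ in Proposition \ref{general} equals $rc(\phi_t)$. The
elliptic equation is the case of a stationary solution.
\end{proof}

\subsection{Conservation of positivity}

Berman's positivity results now follow as in \cite{be}. To state them
together, put $r=0$ in the Calabi-Yau setting, where $dd^c\psi$ is the
Weil-Petersson form, and $\psi=0$ in the setting of Theorem \ref{can}.

\begin{cor}
If $dd^c\phi_0\ge0$ on $\X$, then $dd^c\phi_t\ge-t\,dd^c\psi$ for all $t$.
For $t>0$ the inequality is strict at every point of $\X_s$, unless
$c(\phi_0)$ and $A_{\phi_0}$ both vanish identically on $\X_s$.
\end{cor}

\begin{proof}
On the compact connected manifold $\X_s$ the function
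$h:=e^{rt}c(\phi_t+t\psi)$ satisfies
$(\partial_t-\Delta)h=e^{rt}|A_{\phi_t}|^2\ge0$, and $h\ge0$ for $t=0$.
By the maximum principle \cite{pw}, $h\ge0$ for all $t$. If $h$ has a zero
at a time $t_0>0$, the strong maximum principle gives $h\equiv0$ on
$\X_s\times[0,t_0]$. The equation then gives $A_{\phi_t}\equiv0$ there.
\end{proof}

\section{Quantization: the Bergman iteration}\label{secq}

Let $L\to X$ be a fiber of $\mathcal L\to\X$. We let $\mu(\phi)$ be either
an arbitrary fixed volume form of mass one (smooth in $s$), in which case
we put $r=0$, or the normalized or non-normalized measure for $L=rK_X$,
$r=\pm1$. For $k$ such that $kL$ is very ample, let
$N_k:=\dim H^0(X,kL)$ and
\begin{equation}\label{Tk}
T_k\phi:=\frac1k\log\Big(\frac1{N_k}\sup_{0\ne f\in H^0(X,kL)}
\frac{|f|^2}{\|f\|^2}\Big),\qquad
\|f\|^2:=\int_X|f|^2e^{-k\phi}\mu(\phi).
\end{equation}
The supremum equals $\sum|f_i|^2$ for any orthonormal basis $(f_i)$. Thus
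$\phi^{(k)}_m:=T_k^m\phi_0$ is Donaldson's iteration written in terms of
weights, called the \emph{Bergman iteration} in \cite{be}.

\begin{thm}[{\cite[\S3.2, \S4.3]{be}}]\label{quant}
For each $T>0$ there is a constant $C$, locally bounded in $s$, such that
\[
\sup_X|\phi^{(k)}_m-\phi_{m/k}|\le Cm/k^2\qquad\text{for }m/k\le T .
\]
For $r=0$ and $r=1$ the constant is independent of $T$.
\end{thm}

\subsection{Large $k$ asymptotics}

The next lemma is classical. The proof is the peak section method of Tian
\cite{ti2}; compare \cite{bo,ch}. It uses the H\"ormander-Kodaira estimate
\cite[Ch.~VIII]{de}: if a Hermitian line bundle $F$ over a compact
K\"ahler manifold $(X,\omega)$ has curvature $\ge\omega$, then every
$\dbar$-closed $F$-valued $(n,1)$-form $v$ equals $\dbar u$ for some $u$
with $\|u\|\le C_n\|v\|$.

\begin{lem}\label{peak}
We have
\[
T_k\phi=\phi+\frac1k\log\frac{\MA(\phi)}{\mu(\phi)}+O(k^{-2}),
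\]
uniformly as long as $\omega=dd^c\phi$ and $\log(\MA(\phi)/\mu(\phi))$ are
bounded in $C^\infty$ and $\omega$ dominates a fixed K\"ahler form. The
estimate is locally uniform in $s$.
\end{lem}

\begin{proof}
For each fixed $k$ the function $T_k\phi-\phi$ is uniformly bounded, since
$kL$ has no base points. So we may take $k$ large. Near $x\in X$ choose
normal coordinates and a frame of $L$ with $\phi=|z|^2+O(|z|^4)$. Write
the first order Taylor polynomial of $\log(\mu(\phi)/d\lambda)$ as
$2\operatorname{Re}\ell$, with $\ell$ holomorphic. On a ball $|z|<2\delta$,
\[
e^{-k\phi}\mu(\phi)=|e^\ell|^2e^{-k|z|^2+E}d\lambda,\qquad
|E|\le E_k:=C(k|z|^4+|z|^2),
\]
where $C$ and $\delta$ are uniform and $4C\delta^2\le1/2$. In the variable
$w=\sqrt k\,z$ we have $E_k=C(|w|^4+|w|^2)/k\le(|w|^2+1)/2$. Since
$|e^{\pm E_k}-1|\le E_ke^{E_k}$, it follows that
\[
\int_{|z|<R}e^{-k|z|^2\pm E_k}d\lambda=(\pi/k)^n\big(1+O(1/k)\big),
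\qquad R=\delta,\ 2\delta .
\]
As $E_k$ is radial, the sub-mean inequality gives, for every section $f$
holomorphic on $|z|<\delta$,
\begin{equation}\label{submean}
|fe^\ell|^2(0)\le(k/\pi)^n\big(1+O(1/k)\big)\|f\|^2 .
\end{equation}

Conversely, let $f_0:=\chi e^{-\ell}$, where $0\le\chi\le1$ is a cut-off
function supported in $|z|<2\delta$ and equal to $1$ on $|z|\le\delta$.
Then $\|f_0\|^2\le(\pi/k)^n(1+O(1/k))$, and $\|\dbar f_0\|$ is
exponentially small in $k$. The H\"ormander-Kodaira estimate for
$F=kL-K_X$, with the metric $e^{-k\phi}\mu(\phi)$, gives $u$ with
$\dbar u=\dbar f_0$ and $\|u\|$ exponentially small. By \eqref{submean},
$(ue^\ell)(0)$ is exponentially small too. So the global holomorphic
section $f_0-u$ gives equality in \eqref{submean} up to a factor
$1+O(1/k)$.

Since $\omega^n/n!=\pi^{-n}d\lambda$ at $x$, we have shown that
\[
N_k\,e^{k(T_k\phi-\phi)}\mu(\phi)
=k^n\frac{\omega^n}{n!}\big(1+O(1/k)\big).
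\]
Now divide by $N_k=k^n(1+O(1/k))\int_X\omega^n/n!$ (Riemann-Roch and
Kodaira vanishing) and take logarithms.
\end{proof}

\subsection{Convergence towards the K\"ahler-Ricci flow}

As in \cite{be} we use Cao's theorem \cite{ca}. It says that for a fixed
or non-normalized measure the flow exists and is smooth for all $t\ge0$.
If $r\ge0$, then moreover $\omega_t$ and $\dot\phi_t$ are bounded in
$C^\infty(X)$ and $\omega_t\ge\omega_0/C$, uniformly in $t\ge0$. These a
priori bounds depend only on bounds for the data, so they are locally
uniform in $s$. The same statements hold for the normalized flow, which is
obtained from the non-normalized flow $\phi'_t$ by adding a function of
$t$ with derivative $\log\int_Xe^{-\dot\phi'_t}\MA(\phi'_t)$.

\begin{proof}[Proof of Theorem \ref{quant}]
Differentiating \eqref{flow} gives
$\ddot\phi_t=\Delta\dot\phi_t-r\dot\phi_t$, with the additional term
$r\int_X\dot\phi_t\,\mu(\phi_t)$ in the normalized case. So $\ddot\phi_t$
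is bounded, and Lemma \ref{peak} and Taylor's formula yield
\begin{equation}\label{cons}
\sup_X|T_k\phi_t-\phi_{t+1/k}|\le C/k^2,\qquad t+1/k\le T,
\end{equation}
with $C$ independent of $T$ if $r\ge0$.

If a weight $\phi$ is changed by at most $d$, then the logarithm of
$e^{-k\phi}\mu(\phi)$ changes by at most $(k-r)d+|r|d$, where the last
term accounts for a possible normalizing integral. By \eqref{Tk}, $T_k$ is
therefore Lipschitz for the sup-norm with constant $q:=1+(|r|-r)/k$.
Together with \eqref{cons} this shows that
$e_m:=\sup_X|\phi^{(k)}_m-\phi_{m/k}|$ satisfies $e_0=0$ and
$e_{m+1}\le qe_m+C/k^2$. Hence $e_m\le Cq^mm/k^2$. Finally, $q=1$ if
$r\ge0$, while $q^m\le e^{2T}$ if $r=-1$.
\end{proof}

\end{document}
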